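\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Graphs of Euler genus $g$ are $5$-choosable and\\ $1$-defective $4$-choosable after deleting $3g$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $d$-defective $k$-choosable if, from any lists of $k$ colors at its vertices, colors can be chosen so that no vertex has more than $d$ neighbors of its own color.
Planar graphs are known to be $5$-choosable and $1$-defective $4$-choosable.
Kawarabayashi and Thomassen showed that a graph of Euler genus $g$ can be made $5$-choosable by deleting at most $1000g$ vertices.
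Albertson asked whether deleting a number of vertices that depends only on $g$ can make it $4$-colorable.
We prove that deleting at most $3g$ edges, or at most $2g$ vertices, suffices to make it both $5$-choosable and $1$-defective $4$-choosable.
In particular, Albertson's question has a positive answer when defect $1$ is allowed, even for list coloring.
Our results hold for the Alon--Tarsi number.
The constant $3$ is best possible for each of the two properties, and the constant $2$ cannot be lowered below $1$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
Surfaces are compact and connected, and have no boundary unless we say so.
A surface with Euler characteristic $\chi$ has {\it Euler genus} $2-\chi$, and we call $G$ a {\it graph of Euler genus $g$} if it embeds in a surface of Euler genus $g$.
A vertex coloring has {\it defect} $d$ if each vertex has at most $d$ neighbors of its own color.
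A graph is {\it $d$-defective $k$-choosable} if, whenever each vertex is given a list of $k$ colors, there is a coloring with defect $d$ in which each vertex uses a color from its list.
For $d=0$ we say {\it $k$-choosable}, and when only identical lists are considered we say {\it colorable} in place of choosable.

The {\it polynomial} of a graph $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, which is defined up to sign.
The {\it Alon--Tarsi number} $\AT(G)$ is the least $k$ such that some monomial with all exponents less than $k$ has a nonzero coefficient in $P_G$.
If $\AT(G)\leq k$, then $G$ is $k$-choosable~\cite{AlTa}, and even $k$-paintable~\cite{Scha}.
Hence $G$ is $1$-defective $4$-choosable whenever $\AT(G-M)\leq 4$ for some matching $M$.

Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{Th}.
They need not be $4$-choosable~\cite{Vo}, but Cushing and Kierstead~\cite{CuKi} showed that they are $1$-defective $4$-choosable.
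Both positive results have algebraic forms.
Zhu~\cite{Zh} proved that $\AT(G)\leq 5$ for planar $G$, and Grytczuk and Zhu~\cite{GrZh} proved that $\AT(G-M)\leq 4$ for some matching $M$.

On other surfaces, $5$-choosability survives when all noncontractible cycles are long~\cite{DeKaMo}.
Without such a hypothesis, some part of the graph must be given up.
Albertson~\cite{Al} asked whether deleting a number of vertices that depends only on the surface always suffices to leave a $4$-colorable graph.
Kawarabayashi and Thomassen~\cite{KaTh} proved that $1000g$ vertices suffice to leave a $5$-choosable graph, and another proof of a linear bound follows from the work of Postle and Thomas~\cite{PoTh}.

Less is known about four colors with small defect.
Graphs of Euler genus $g$ can be colored from lists of size $4$ so that the monochromatic components have size bounded in terms of $g$~\cite{DvNo}.
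Han and Zhu~\cite{HaZh} obtained defect $2$ when all noncontractible cycles are long.
Theorems on maximum average degree~\cite{HeWo,GKKLP} give four colors and defect $1$ when that parameter is less than $16/3$, which does not reach triangulations in general.
Toroidal graphs are $1$-defective $5$-choosable~\cite{DuOu}, and the question of Cowen, Goddard, and Jesurum~\cite{CoGoJe} whether they are $1$-defective $4$-colorable is unresolved; see~\cite{KMSS}.

We address the following question.
Its first part asks for the right constant in the theorem of Kawarabayashi and Thomassen and in its edge version.
Its second part is Albertson's question with the smallest possible relaxation.

\begin{question}\label{question}
How many edges or vertices must be deleted from a graph of Euler genus $g$ to make it $5$-choosable?
Does a number depending only on $g$ suffice to make it $1$-defective $4$-colorable?
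\end{question}

Call a graph $G$ {\it good} if $\AT(G)\leq 5$ and $\AT(G-M)\leq 4$ for some matching $M$ of $G$.
A good graph is $5$-choosable and $1$-defective $4$-choosable.
Here are our main results.

\begin{theorem}\label{edges}
Every graph $G$ of Euler genus $g$ has a set $F$ of at most $3g$ edges such that $G-F$ is good.
\end{theorem}

\begin{theorem}\label{vertices}
Every graph $G$ of Euler genus $g$ has a set $X$ of at most $2g$ vertices such that $G-X$ is good.
\end{theorem}

The sets $F$ and $X$ do not depend on the lists.
Theorem~\ref{edges} is sharp: for each of the two choosability properties, $(3-o(1))g$ edges may be needed.
Theorem~\ref{vertices} replaces $1000g$ by $2g$, and $g$ vertices may be needed.
To our knowledge, no bound depending only on $g$ was previously known for the second part of Question~\ref{question}.

We do not answer Albertson's original question, which allows no defect.
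Nor do we answer the question of Cowen, Goddard, and Jesurum, which allows no deletion; on the torus we must give up six edges or four vertices.
For vertices, the best constant remains between $1$ and $2$.

The approach has parallels in a paper of Choi~\cite{Ch} on $4$-choosability of toroidal graphs.
His positive result comes from redistributing the charge supplied by Euler's formula in a minimal counterexample.
His sharpness examples are planar chains of copies of $K_5^-$, closed up through the handle by one extra edge, so all the harm done by the handle is carried by that edge.
We show that a similar picture holds for every embedded graph.
Each vertex receives charge $3$ and spends it on three edges, in a way that preserves the planar coloring theorems.
No charge is wasted except at the first three vertices, so Euler's formula leaves exactly $3g$ edges of a triangulation unpaid.

Section~2 contains the algebraic lemmas, which do not involve any embedding.
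In Section~3 we carry out the charging argument and prove both theorems.
The sharpness examples are in Section~4.

\section{Lemmas}

Given a graph $H$ and a function $\alpha\colon V(H)\to\mathbb Z$, let $c_H(\alpha)$ be the coefficient of $\prod_v x_v^{\alpha(v)}$ in $P_H$.
This is $0$ if $\alpha$ takes a negative value.
We say that $\alpha$ is {\it nonvanishing} for $H$ if $c_H(\alpha)\neq 0$; in that case $\sum_v\alpha(v)=|E(H)|$.
Let $\one_U$ be the indicator function of a set $U$, and let $\one_v=\one_{\{v\}}$.
Functions are extended by $0$ to new vertices.
For a matching $M$, let $d_M(v)$ be $1$ if $M$ covers $v$, and $0$ otherwise.

A {\it triple} $(H,Q,B)$ consists of a graph $H$, an independent set $Q$ of $H$, and a set $B\subseteq V(H)\setminus Q$.
One may think of $Q$ as the precolored vertices and of $B$ as the vertices with short lists.
The triple is {\it good} if both of the following hold:
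\begin{enumerate}[(G1)]
\item There is a nonvanishing $\alpha$ for $H$ with $\alpha=0$ on $Q$, $\alpha\leq 2$ on $B$, and $\alpha\leq 4$ elsewhere.
\item There are a matching $M$ of $H-Q$ and a nonvanishing $\beta$ for $H-M$ with $\beta=0$ on $Q$, $\beta\leq 2-d_M$ on $B$, and $\beta\leq 3$ elsewhere.
\end{enumerate}
A graph $H$ is good exactly when $(H,\emptyset,\emptyset)$ is good.
A triple without edges is good, and so are the graphs $K_2$ and $K_3$.
Shrinking $B$ preserves goodness.

\begin{lemma}\label{monotone}
A good triple stays good when an edge is deleted, and when an isolated vertex is deleted or added (to $Q$, to $B$, or to neither).
In particular, subgraphs of good graphs are good.
\end{lemma}
\begin{proof}
The statement about isolated vertices is clear.
Let $uv$ be an edge of a graph $K$.
Since $P_K=\pm(x_u-x_v)P_{K-uv}$, if $\gamma$ is nonvanishing for $K$, then $\gamma-\one_u$ or $\gamma-\one_v$ is nonvanishing for $K-uv$.
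This gives (G1), and it gives (G2) when the deleted edge is not in $M$.
If the deleted edge is in $M$, then remove it from $M$ and keep $\beta$.
\end{proof}

\begin{lemma}\label{glue}
If $(H_1,Q_1,B_1)$ and $(H_2,Q_2,B_2)$ are good and $V(H_1)\cap V(H_2)\subseteq Q_2$, then $H_1$ and $H_2$ are edge-disjoint and
\[
\bigl(H_1\cup H_2,\ Q_1\cup(Q_2\setminus V(H_1)),\ B_1\cup B_2\bigr)
\]
is a good triple.
\end{lemma}
\begin{proof}
Each edge of $H_2$ has an end outside $Q_2$, and this end is outside $V(H_1)$.
So the two graphs share no edge, and $Q_1\cup(Q_2\setminus V(H_1))$ is independent in their union.

Let $\alpha_1$ and $\alpha_2$ be as in (G1).
Suppose that $\alpha_1+\alpha_2=\gamma_1+\gamma_2$, where $\gamma_i$ is nonvanishing for $H_i$.
Outside $V(H_1)$ we have $\gamma_2=\alpha_2$, and on $V(H_1)$ we have $\alpha_2=0\leq\gamma_2$.
Both $\gamma_2$ and $\alpha_2$ sum to $|E(H_2)|$, so they are equal.
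Therefore $c_{H_1\cup H_2}(\alpha_1+\alpha_2)=\pm c_{H_1}(\alpha_1)c_{H_2}(\alpha_2)\neq0$, which gives (G1).

Let $M_i$ and $\beta_i$ be as in (G2).
Since $M_2$ covers no vertex of $H_1$, the set $M_1\cup M_2$ is a matching.
The same computation for $H_1-M_1$ and $H_2-M_2$ shows that $\beta_1+\beta_2$ is as required.
\end{proof}

\begin{lemma}\label{precolored}
Let $(H,Q,B)$ be good and let $U\subseteq B$.
If $H^+$ is obtained from $H$ by adding a new vertex $v$ with neighborhood $U$, then $(H^+,Q\cup\{v\},B\setminus U)$ is good.
\end{lemma}
\begin{proof}
The only term of $\prod_{u\in U}(x_u-x_v)$ that avoids $x_v$ is $\prod_{u\in U}x_u$.
So we may use $\alpha+\one_U$ in (G1), and $\beta+\one_U$ with the same matching in (G2).
\end{proof}

The next two statements isolate the main step of the proof of Grytczuk and Zhu~\cite{GrZh}.
We include their argument because we need it for graphs that are not planar.

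\begin{proposition}\label{dichotomy}
Let $q$ and $w$ be distinct vertices of a graph $K$, and let $U\subseteq V(K)\setminus\{q,w\}$.
Let $K^+$ be obtained from $K$ by adding a new vertex $v$ with neighborhood $U\cup\{q,w\}$.
If $\gamma$ is nonvanishing for $K$ and $\gamma(q)=0$, then one of the following holds:
\begin{enumerate}[$(i)$]
\item $\gamma+\one_U+2\cdot\one_v$ is nonvanishing for $K^+$.
\item For some $u\in U$, the function $\gamma+\one_U+\one_u+\one_v$ is nonvanishing for $K^+$, and $\gamma+\one_U+\one_v$ is nonvanishing for $K^+-uv$.
\end{enumerate}
\end{proposition}
\begin{proof}
Up to sign,
\[
P_{K^+}=(x_q-x_v)(x_w-x_v)\prod_{u\in U}(x_u-x_v)\cdot P_K .
\]
All three monomials in the statement avoid $x_q$, so the first factor must contribute $-x_v$.
For the monomial in $(i)$, exactly one more factor contributes $-x_v$, so its coefficient is
\[
\pm\Bigl(c_K(\gamma)+\sum_{u\in U}c_K(\gamma-\one_w+\one_u)\Bigr).
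\]
If this is zero, then $c_K(\gamma-\one_w+\one_u)\neq0$ for some $u\in U$.
For the two monomials in $(ii)$, no further factor can contribute $-x_v$.
Hence each of them has coefficient $\pm c_K(\gamma-\one_w+\one_u)$ in the corresponding polynomial.
\end{proof}

\begin{lemma}\label{deferred}
Let $(H,Q,B)$ be good, let $q\in Q$, let $w\in(Q\cup B)\setminus\{q\}$, and let $U\subseteq B\setminus\{w\}$.
If $H^+$ is obtained from $H$ by adding a new vertex $v$ with neighborhood $U\cup\{q,w\}$, then $(H^+,Q,(B\setminus U)\cup\{v\})$ is good.
\end{lemma}
\begin{proof}
For (G1), apply Proposition~\ref{dichotomy} to $H$ and $\alpha$.
In either case we get a nonvanishing function for $H^+$ that is at most $2$ at $v$, at most $4$ on $U$, and equal to $\alpha$ elsewhere.

For (G2), apply Proposition~\ref{dichotomy} to $H-M$ and $\beta$.
In case $(i)$, use $\beta+\one_U+2\cdot\one_v$ and keep $M$, which does not cover $v$.
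In case $(ii)$ with $\beta(u)\leq1$, use $\beta+\one_U+\one_u+\one_v$ and keep $M$.
In case $(ii)$ with $\beta(u)=2$, the vertex $u$ is not covered by $M$, since $u\in B$.
Then $M\cup\{uv\}$ is a matching of $H^+-Q$, and we use it with $\beta+\one_U+\one_v$.
In all cases the value at $v$ is at most $2$, and it is $1$ if $v$ is covered.
The values on $U$ are at most $3$, and the other values are unchanged.
\end{proof}

\section{Charging}

Triangulations are simplicial: the graph is simple, every face is a triangle, and distinct faces have distinct vertex sets.
A graph embedded in a surface is a subgraph of a triangulation of the same surface.
To see this, first add vertices and edges so that the graph stays simple and every face is a disk with a boundary walk $w_1\ldots w_\ell$, where $\ell\geq3$.
Then insert in each face a wheel with rim $z_1\ldots z_\ell$, and join $z_i$ to $w_i$ and $w_{i+1}$.
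By Lemma~\ref{monotone}, it is enough to prove Theorems~\ref{edges} and~\ref{vertices} for triangulations.
From now on, $G$ is an $n$-vertex triangulation of a surface of Euler genus $g$.
Euler's formula gives
\begin{equation}\label{euler}
|E(G)|=3n-6+3g .
\end{equation}

Let $T$ be a set of faces of $G$, and let $V(T)$ be the set of their vertices.
A vertex of $V(T)$ is {\it inner} if all faces of $G$ containing it are in $T$, and {\it outer} otherwise.
Let $I(T)$ and $O(T)$ be the sets of inner and outer vertices.
The set $T$ is {\it connected} if any two of its faces are joined by a sequence of faces of $T$ in which consecutive faces share an edge.
A pair $(T,Q)$ is {\it rooted} if $T$ is connected, $Q\subseteq O(T)$, and some face of $T$ has at least two vertices in $Q$.

Give charge $3$ to each inner vertex, charge $2$ to each outer vertex not in $Q$, and charge $0$ to each vertex of $Q$.
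The total charge is
\[
\mu(T,Q)=3|I(T)|+2|O(T)\setminus Q| .
\]
We will dismantle $T$ by splitting it into two parts or by removing an outer vertex.
Each edge that we keep costs $1$, and it is paid for by one of the following rules:
\begin{enumerate}[(R1)]
\item When an outer vertex $v$ is removed, each inner neighbor of $v$ pays for its edge to $v$, and becomes outer.
\item When an outer vertex $v\notin Q$ is removed, $v$ pays for an edge to $Q$ and for one more edge to an outer vertex.
\end{enumerate}
The following theorem says that all of the charge can be spent.

\begin{theorem}\label{spend}
For each rooted pair $(T,Q)$, there is a subgraph $H$ of $G$ with vertex set $V(T)$ and exactly $\mu(T,Q)$ edges such that $(H,Q,O(T)\setminus Q)$ is a good triple.
\end{theorem}

Suppose not, and let $(T,Q)$ be a counterexample with $|T|$ minimum.
Fix a face $t\in T$ with two vertices $q,q'\in Q$.
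Call two faces of $T$ {\it linked} if they share an inner vertex.
A {\it cell} is a class of the equivalence relation on $T$ generated by being linked.
The faces around a vertex form a connected set, so each cell is connected.

\begin{claim}\label{onecell}
$T$ is a single cell.
\end{claim}
\begin{proof}
Suppose there are at least two cells, and call two cells adjacent if a face of one shares an edge with a face of the other.
This graph on the cells is connected, so it has a spanning tree, and the tree has a leaf $T_2$ that does not contain $t$.
Let $T_1=T\setminus T_2$.
Both $T_1$ and $T_2$ are connected, and a face of $T_1$ shares an edge with a face of $T_2$.
Let
\[
Q_1=Q\cap V(T_1)\qquad\text{and}\qquad Q_2=\bigl(Q\cup V(T_1)\bigr)\cap V(T_2).
\]
Each vertex of $Q_i$ lies on a face outside $T_i$, so $Q_i\subseteq O(T_i)$.
The face $t$ has two vertices in $Q_1$, and the shared edge has both ends in $Q_2$.
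Thus both pairs $(T_i,Q_i)$ are rooted.

All faces at an inner vertex of $T$ lie in the same cell, so $I(T)$ is the disjoint union of $I(T_1)$ and $I(T_2)$.
It follows that $O(T)\setminus Q$ is the disjoint union of $O(T_1)\setminus Q_1$ and $O(T_2)\setminus Q_2$.
Therefore $\mu(T,Q)=\mu(T_1,Q_1)+\mu(T_2,Q_2)$.
Minimality gives graphs $H_1$ and $H_2$ for the two pairs.
We have $V(T_1)\cap V(T_2)\subseteq Q_2$ and $Q=Q_1\cup(Q_2\setminus V(T_1))$.
By Lemma~\ref{glue}, the graph $H_1\cup H_2$ satisfies the theorem for $(T,Q)$, a contradiction.
\end{proof}

\begin{claim}\label{inner}
Every face of $T$ has an inner vertex, and $G[I(T)]$ is connected.
\end{claim}
\begin{proof}
A face with no inner vertex is a cell by itself.
If there is such a face, then $T=\{t\}$ by Claim~\ref{onecell}.
Let $z$ be the third vertex of $t$.
If $z\in Q$, then $\mu(T,Q)=0$ and the edgeless graph works.
Otherwise $\mu(T,Q)=2$, and the path $qzq'$ works by Lemma~\ref{deferred} with $U=\emptyset$.
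So every face of $T$ has an inner vertex.

Two inner vertices on a common face are adjacent.
Hence a sequence of faces in which consecutive faces are linked yields a walk in $G[I(T)]$, and this graph is connected by Claim~\ref{onecell}.
\end{proof}

\begin{claim}\label{turn}
There are outer vertices $v\notin\{q,q'\}$ and $w\notin\{q,v\}$ such that $vq$ and $vw$ are edges of $G$.
\end{claim}
\begin{proof}
Consider a face $xyz$ in which $x$ and $y$ are outer and $z$ is inner.
List the neighbors of $x$ in cyclic order, starting with $y,z$, and let $y'$ be the first outer vertex after $z$.
Each face at $x$ that is passed on the way from $y$ to $y'$ has an inner vertex, so it is in $T$.
Since $x$ is outer, these are not all of the faces at $x$, and thus $y'\neq y$.
The last of these faces is $xy'z'$ for an inner vertex $z'$.

By Claim~\ref{inner}, the third vertex of $t$ is inner.
Apply the previous paragraph to $t$ with $x=q$ and $y=q'$.
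We get an outer neighbor $v\neq q'$ of $q$ and a face $qvz'$ with $z'$ inner.
Applying it to this face with $x=v$ and $y=q$ gives $w$.
\end{proof}

Let $U$ be the set of inner neighbors of $v$, let $T'$ be the set of faces of $T$ that do not contain $v$, and let $Q'=Q\setminus\{v\}$.
Note that $|T'|<|T|$.

\begin{claim}\label{remove}
The pair $(T',Q')$ is rooted, $V(T')=V(T)\setminus\{v\}$, and $O(T')=(O(T)\setminus\{v\})\cup U$.
\end{claim}
\begin{proof}
Let $vab$ be a face of $T$.
By Claim~\ref{inner}, one of $a$ and $b$ is inner, so the other face on the edge $ab$ is in $T$.
That face does not contain $v$, so $a,b\in V(T')$.
Hence $V(T')=V(T)\setminus\{v\}$.
An inner vertex loses a face exactly when it is adjacent to $v$, which gives the formula for $O(T')$.

For $y\in I(T)$, let $T_y$ be the set of faces that contain $y$ but not $v$.
It consists of all faces at $y$, or of all but two consecutive ones, so it is nonempty and connected.
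By Claim~\ref{inner}, $T'$ is the union of the sets $T_y$.
If $y,y'\in I(T)$ are adjacent, then one of the two faces on $yy'$ avoids $v$, so $T_y\cap T_{y'}\neq\emptyset$.
Since $G[I(T)]$ is connected, so is $T'$.

Finally, $t$ consists of $q$, $q'$, and an inner vertex.
So $t\in T'$, and $t$ has two vertices in $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spend}]
Let $B'=O(T')\setminus Q'$, and note that $U\subseteq B'$.
By Claim~\ref{remove} and minimality, $G$ has a subgraph $H'$ with vertex set $V(T)\setminus\{v\}$ and $\mu(T',Q')$ edges such that $(H',Q',B')$ is good.

Suppose $v\in Q$.
Then $\mu(T,Q)=\mu(T',Q')+|U|$ and $O(T)\setminus Q=B'\setminus U$.
Add $v$ to $H'$ with its edges to $U$, as in (R1).
By Lemma~\ref{precolored}, the resulting graph satisfies the theorem for $(T,Q)$.

Suppose $v\notin Q$.
Then $\mu(T,Q)=\mu(T',Q')+|U|+2$ and $O(T)\setminus Q=(B'\setminus U)\cup\{v\}$.
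The vertex $w$ is in $Q'\cup B'$, and it is not in $U$ because it is outer in $T$.
Add $v$ to $H'$ with its edges to $U$, $q$, and $w$, as in (R1) and (R2).
By Lemma~\ref{deferred}, the resulting graph satisfies the theorem for $(T,Q)$.

In both cases $(T,Q)$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}]
Choose a face $abc$ of $G$, let $T$ consist of all other faces, and let $Q=\{a,b,c\}$.
The three faces that share an edge with $abc$ are joined in $T$ through the faces around $a$, $b$, and $c$, so $T$ is connected.
Also $V(T)=V(G)$ and $O(T)=Q$, and the other face on $ab$ has two vertices in $Q$.
Thus $(T,Q)$ is rooted and $\mu(T,Q)=3(n-3)$.

Let $H$ be given by Theorem~\ref{spend}.
By Lemma~\ref{glue}, the union of the triangle $abc$ and $H$ is a good spanning subgraph of $G$ with $3n-6$ edges.
By~\eqref{euler}, it omits exactly $3g$ edges of $G$.
\end{proof}

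For vertices we use the same lemmas, but we keep track of the topology instead of the charge.
Let $S$ be a triangulation of a surface with nonempty boundary.
Let $\partial S$ be its set of boundary vertices, and let $b(S)=1-\chi(S)$, which is nonnegative.
A {\it chord} is a non-boundary edge with both ends in $\partial S$.
For an edge $e$ and a set $X\subseteq V(S)$, let $S(e,X)$ be the spanning subgraph of the graph of $S$ obtained by deleting $e$ and all edges that meet $X$.

\begin{lemma}\label{bordered}
For each boundary edge $qq'$ of $S$, there is a set $X\subseteq V(S)$ with $|X|\leq 2b(S)$ such that $\bigl(S(qq',X),\{q,q'\},\partial S\setminus\{q,q'\}\bigr)$ is good.
\end{lemma}
\begin{proof}
We use induction on the sum of $b(S)$ and the number of faces.

Suppose first that $S$ has a chord $xy$, and cut $S$ along it.
This doubles $x$, $y$, and the edge $xy$, so it raises the Euler characteristic by $1$.

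If the result is disconnected, then it consists of two triangulated surfaces $S_1$ and $S_2$, which meet in $S$ only in the edge $xy$ and its ends.
Moreover, $b(S_1)+b(S_2)=b(S)$, and we may assume that $qq'$ is in $S_1$.
Apply induction to $S_1$ with the edge $qq'$ and to $S_2$ with the edge $xy$, obtaining sets $X_1$ and $X_2$.
By Lemmas~\ref{glue} and~\ref{monotone}, the set $X=X_1\cup X_2$ works.

If the result $S'$ is connected, then $b(S')=b(S)-1$.
Let $e'$ be the boundary edge of $S'$ that corresponds to $qq'$, and let $X'$ be given by induction for $S'$ and $e'$.
Let $X$ consist of $x$, $y$, and those vertices of $X'$ that are not copies of $x$ or $y$, so that $|X|\leq 2b(S)$.
The vertices $x$ and $y$ are isolated in $S(qq',X)$, and the rest of this graph is a subgraph of $S'(e',X')$.
Every vertex other than $x$ and $y$ has the same role in the two triples.
So $X$ works by Lemma~\ref{monotone}.

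Now suppose that $S$ has no chord.
Let $q',q,v,w$ be consecutive vertices along the boundary, where possibly $w=q'$.
Let $U$ be the set of neighbors of $v$ other than $q$ and $w$.
No vertex of $U$ is in $\partial S$.
If $U=\emptyset$, then $vqw$ is a face.
Since $qw$ is not a chord, this face is all of $S$ and $w=q'$, so $X=\emptyset$ works by Lemma~\ref{deferred}.

If $U\neq\emptyset$, then the faces at $v$ form a disk, which meets the rest of $S$ in a path from $q$ to $w$ whose internal vertices are those of $U$.
Deleting $v$ therefore leaves a triangulation $S'$ of a surface homeomorphic to that of $S$.
We have $\partial S'=(\partial S\setminus\{v\})\cup U$, and $qq'$ is a boundary edge of $S'$.
Let $X$ be given by induction for $S'$ and $qq'$.
Restore $v$ with all its edges by Lemma~\ref{deferred}, and then delete the edges from $v$ to $X$ by Lemma~\ref{monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertices}]
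Let $S$ be obtained from $G$ by removing the interior of a face $abc$.
Then $\chi(S)=1-g$, so $b(S)=g$.
Lemma~\ref{bordered} gives a set $X$ of at most $2g$ vertices such that $(S(ab,X),\{a,b\},\{c\})$ is good.
By Lemma~\ref{glue}, the union of the edge $ab$ and $S(ab,X)$ is a good graph.
It contains $G-X$, which is therefore good by Lemma~\ref{monotone}.
\end{proof}

\section{Sharpness Examples}

The numbers of colors in our theorems cannot be reduced, no matter how the number of deletions is allowed to depend on $g$.
To see this, take many disjoint copies of a planar graph that is not $4$-choosable~\cite{Vo}, or of one that is not $1$-defective $3$-colorable~\cite{CoCoWo}.
It remains to consider the number of deletions.

Graphs that are $5$-choosable or $1$-defective $4$-choosable are also $1$-defective $5$-choosable.
So the first part of the next theorem shows that the constant $3$ is optimal for each of these properties separately.

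\begin{theorem}\label{sharpedges}
Each surface of Euler genus $g\geq3$ carries a graph $G$ such that the following hold for all $F\subseteq E(G)$:
\begin{enumerate}[$(i)$]
\item If $G-F$ is $1$-defective $5$-choosable, then $|F|\geq 3g-O(g^{9/10})$.
\item If $\AT(G-F)\leq5$, or if $\AT(G-F-M)\leq4$ for some matching $M$, then $|F|\geq 3g-O(\sqrt g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=\lfloor(7+\sqrt{24g+1})/2\rfloor$ and $G=K_n$.
By the Map Color Theorem~\cite{Ri}, $G$ embeds in every surface of Euler genus $g$ when $g\geq3$.
Since $\sqrt{6g}+2<n\leq\sqrt{6g}+4$, the graph $G$ has more than $3g$ edges, and $n=O(\sqrt g)$.

Under either hypothesis of $(ii)$, the graph $G-F$ has at most $4n$ edges, since the degree of a graph polynomial is the number of edges.
This proves $(ii)$.

For $(i)$, let $s=6\cdot5^5$.
We show that $K_{5,s}$ is not $1$-defective $5$-choosable.
Give the five vertices $a_1,\ldots,a_5$ of the small side pairwise disjoint lists of size $5$.
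For each of the $5^5$ ways to color them, let six vertices of the large side have the set of these five colors as their list.
In any coloring from the lists, there are six vertices of the large side each of which has the color of some $a_i$.
So some $a_i$ has two neighbors of its own color.
Hence $G-F$ contains no $K_{5,s}$.
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KoSoTu}, it has $O(n^{9/5})=O(g^{9/10})$ edges.
\end{proof}

\begin{theorem}\label{sharpvertices}
Each surface of Euler genus $g$ carries a graph $G$ such that $|X|\geq g$ whenever $G-X$ is $5$-colorable.
\end{theorem}
\begin{proof}
A non-orientable surface of Euler genus $g$ is a connected sum of $g$ projective planes.
It carries $g$ disjoint copies of $K_6$, and each copy must lose a vertex.
An orientable surface of Euler genus $g$ is a connected sum of $g/2$ tori.
It carries $g/2$ disjoint copies of $K_7$, and each copy must lose two vertices.
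\end{proof}

\section{Acknowledgments}

Several ideas used here are due to others.
Removing a boundary vertex next to a precolored edge is Thomassen's method~\cite{Th}.
Its polynomial form, including the computation in Lemma~\ref{glue}, comes from Zhu~\cite{Zh}, and Proposition~\ref{dichotomy} and Lemma~\ref{deferred} come from Grytczuk and Zhu~\cite{GrZh}.
Assigning three edges to each vertex recalls Schnyder woods~\cite{Schn}, which Kozik and Podkanowicz~\cite{KoPo} related to the Alon--Tarsi number of planar graphs.
Castelli Aleardi, Fusy, and Lewiner~\cite{CaFuLe} shelled triangulations of orientable surfaces while cutting along nonseparating chords, and the proof of Lemma~\ref{bordered} is a traversal of the same kind.

\end{document}
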